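# Incomplete sets of minimal indices: the problems of Meyer, Schaefer and Teutsch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teutsch's thesis shows that sets of minimal indices modulo finite difference, many-one equivalence and Turing equivalence of iterated jumps become complete when joined with suitable jumps of ∅. We prove his conjecture that these auxiliary oracles are optimal. Each of the sets can fail to compute even the halting problem, which answers a question of Schaefer. We also answer Meyer's 1972 question: the set of shortest programs need not be truth-table equivalent to ∅″. It need not truth-table compute ∅′, and it need not weak-truth-table compute ∅″.

## 1. Background and results

Fix a standard numbering $(\varphi_e)$ of the partial computable (p.c.) functions, and put $W_e=\operatorname{dom}\varphi_e$. A *Gödel numbering* is a uniformly p.c. sequence $(\psi_x)$ such that $\psi_{\lambda_k}=\varphi_k$ for some computable sequence $(\lambda_k)$. For an equivalence relation $E$ on p.c. functions, let
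$$\mathrm{MIN}^E_\psi=\{x:\text{no }y<x\text{ satisfies }\psi_y\mathrel E\psi_x\}.$$

We follow the notation of Teutsch [T].

- $\mathrm{fMIN}$ and $\mathrm{fMIN}^*$ correspond to equality of functions and to agreement on all but finitely many inputs.
- $\mathrm{MIN}$, $\mathrm{MIN}^*$, $\mathrm{MIN}^m$ and $\mathrm{MIN}^{T^{(n)}}$ compare domains by $=$, $=^*$, $\equiv_m$ and Turing equivalence of $n$-th jumps.

As in [T], the computable sets form a single $m$-degree. This convention affects only finitely many elements of $\mathrm{MIN}^m$.

### Previous results

The main degree theorem of [T] is Corollary 2.4.1, which extends Schaefer's theorem [Sch] for $\mathrm{fMIN}^*$. In every Gödel numbering,
$$M\oplus\emptyset^{(d)}\equiv_T\emptyset^{(q)}\tag{1}$$
for the following triples.

| $M$ | $d$ | $q$ |
|---|---|---|
| $\mathrm{fMIN}^*$, $\mathrm{MIN}^*$ | $1$ | $3$ |
| $\mathrm{MIN}^m$ | $2$ | $3$ |
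| $\mathrm{MIN}^{T^{(n)}}$ | $n+2$ | $n+4$ |

In some Gödel numberings the auxiliary oracle can be dropped [Sch; T, Chapter 5]. Schaefer asked whether it can always be dropped for $\mathrm{fMIN}^*$. Teutsch conjectured that in each row some Gödel numbering satisfies $\emptyset^{(d)}\not\le_T M\oplus\emptyset^{(d-1)}$ [T, Conjecture A.2.1]. Jain, Stephan and Teutsch [JST] gave a partial positive answer to Schaefer's question: $\mathrm{MIN}^*\equiv_T\emptyset'''$ in every numbering with the Kolmogorov property, that is, with linearly bounded translations.

For $M=\mathrm{fMIN}$ or $\mathrm{MIN}$, every Gödel numbering satisfies
$$\emptyset'\le_{wtt}M\equiv_T\emptyset''\tag{2}$$
[M, Sch, T]. Meyer [M] asked whether always $\mathrm{fMIN}\equiv_{tt}\emptyset''$. Kinber [K] proved this for some Gödel numbering. Stephan and Teutsch [ST] showed that the truth-table degrees of two related sets, the shortest descriptions and the domain-random strings, depend on the numbering. They left Meyer's problem open.

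To my knowledge, both questions and the conjecture have remained open.

### New results

**Theorem 1.** Let $M,d$ be as in the table, and let $X$ be any set with $X'\le_T\emptyset^{(d)}$. There is a Gödel numbering $\psi$ such that
$$(M_\psi\oplus X)'\equiv_T M_\psi\oplus X'.$$
In particular, $X'\not\le_T M_\psi\oplus X$.

The last assertion follows because no set computes its own jump. Taking $X=\emptyset$ and $X=\emptyset^{(d-1)}$, and using (1), gives the following.

**Corollary.** For each $M$ in the table:

1. In some Gödel numbering, $M$ does not compute $\emptyset'$. Thus Schaefer's question has a negative answer.
2. Teutsch's conjecture holds.
3. $M_\psi\oplus\emptyset^{(j)}\ge_T\emptyset^{(q)}$ holds for every Gödel numbering $\psi$ if and only if $j\ge d$.

**Theorem 2.** Let $M$ be $\mathrm{fMIN}$ or $\mathrm{MIN}$. There is a Gödel numbering $\psi$ with $\emptyset'\not\le_{tt}M_\psi$.

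**Theorem 3.** Let $M$ be $\mathrm{fMIN}$ or $\mathrm{MIN}$. There are a Gödel numbering $\psi$ and a $\Delta^0_2$ set $C$ with $C\not\le_{wtt}M_\psi$. In particular, $\emptyset''\not\le_{wtt}M_\psi$.

Each of Theorems 2 and 3 answers Meyer's question negatively. Together they show that in (2), $wtt$ cannot be replaced by $tt$, and $T$ cannot be replaced by $wtt$. The numberings are constructed separately for each $M$ and each conclusion.

### Method and tools

As in [Sch, T], we insert a long block of indices before a copy of each $\varphi_k$. There the extra indices code information, whereas here they hide it. Ramsey's theorem makes a reduction sensitive only to the *number* of minimal indices in a block. We then adjust that number with dummy programs.

Besides the limit lemma and the relativized recursion theorem, we use these standard facts.

**(F1) Finite Ramsey theorem** [GRS]. There is a computable function $R(h,m,c)$ with the following property. If the subsets of an $R(h,m,c)$-element set are colored with $c$ colors, then within some $h$-element subset, the color of a set of size at most $m$ depends only on its size.

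**(F2) Uniform low basis theorem** [JS; see CJS]. An infinite, computably bounded, $Z$-computable tree has a path $P$ with $(Z\oplus P)'\le_T Z'$. An index of the reduction can be found effectively from an index of the tree.

**(F3) Uniform Sacks jump theorem** [So, VIII.3]. There is a computable $s$ such that $(W^Z_{s(e)}\oplus Z)'\equiv_T W_e^{Z'}\oplus Z'$ for all $e$ and $Z$.

**(F4) Index sets** [So, IV.3 and XII.4]. Finiteness of $W_e$ is $\Sigma^0_2$-complete. Cofiniteness and computability are $\Sigma^0_3$-complete. The set $\{e:W_e^{(n)}\equiv_T\emptyset^{(n+1)}\}$ is $\Sigma^0_{n+4}$-complete.

## 2. Boxes

We define consecutive *blocks* $I_k=[b_k,b_{k+1})$, starting with $b_0=2$. Given $b=b_k$, put
$$c=2^{2^b},\qquad r=(k+1)2^b,\qquad m=(b+2)c^r,\qquad w=m+b+2,$$
$$h_0=w,\qquad h_{j+1}=w+R(h_j,m,c).$$
Let $|I_k|=h_r+1$ and $\lambda_k=\max I_k$. All these parameters are computable from $k$.

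A *box of rank $j\le r$* in block $k$ is a pair $B=(H,A)$ with
$$H\subseteq I_k\setminus\{\lambda_k\},\quad |H|=h_j,\qquad A\subseteq[1,m],\quad |A|=(b+2)c^j.$$
It determines the nonempty family
$$[B]=\{S\subseteq H:|S|\in A\}.$$
The *initial box* is the unique box of rank $r$. The *window* of $B$ consists of the $w$ largest elements of $H$. A *refinement* of $B$ is a box $(H',A')$ of rank $j-1$ such that $A'\subseteq A$, $H'\subseteq H$, and $H'$ misses the window of $B$. Refining shrinks $[B]$.

A set $S\subseteq\omega$ *obeys* a sequence of boxes $(B_k)$ if $S\cap I_k\in[B_k]$ for every $k$.

The next lemma is a form of the product Ramsey argument [GRS].

**Lemma 4.** Let $B_e,\dots,B_{l-1}$ be boxes of positive rank in blocks $e,\dots,l-1$. Let $F$ be a $\{0,1\}$-valued function on the subsets of $[0,b_l)$. There are refinements $C_k$ of $B_k$ such that
$$F(\sigma\cup S_e\cup\dots\cup S_{l-1}),\qquad \sigma\subseteq[0,b_e),\quad S_k\in[C_k],$$
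depends only on $\sigma$.

*Proof.* Induct on $l-e$, the case $l=e$ being trivial. Color each $S\subseteq I_{l-1}$ by the function $\tau\mapsto F(\tau\cup S)$ on subsets $\tau$ of $[0,b_{l-1})$. With the parameters of block $l-1$, there are at most $c$ colors.

Let $B_{l-1}=(H,A)$ have rank $j$. Apply (F1) to $H$ minus its window. This gives a set $H'$ of size $h_{j-1}$ within which the color of a set of size at most $m$ depends only on its size. Choose $A'\subseteq A$ consisting of $|A|/c$ sizes with the same color, and put $C_{l-1}=(H',A')$.

The common color is a $\{0,1\}$-valued function on the subsets of $[0,b_{l-1})$. Apply the induction hypothesis to it. ∎

A *task* is a pair $(e,\sigma)$ with $\sigma\subseteq[0,b_e)$. In the next two constructions we start with the initial boxes. Task $(e,\sigma)$ refines only blocks $k\ge e$, each at most once. Block $k$ is therefore refined at most $(k+1)2^{b_k}$ times, so its rank is positive whenever a refinement is needed.

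The first construction controls the jump with low conditions, in the manner of [CJS].

**Lemma 5.** For every $X$ there is an $X'$-computable sequence of boxes such that every $S$ obeying it satisfies $(S\oplus X)'\equiv_T S\oplus X'$.

*Proof.* For $\tau\subseteq[0,b_l)$, let $F_l(\tau,e)=1$ if $\Phi_e^{\tau\oplus X}(e)$ halts within $l$ steps and queries $\tau$ only below $b_l$. Otherwise let $F_l(\tau,e)=0$.

Using $X'$, we process the tasks in order of increasing $e$. We maintain a sequence of boxes $\mathbf B=(B_k)$ and an index for computing $(\mathbf B\oplus X)'$ from $X'$.

At task $(e,\sigma)$, ask whether there are $l\ge e$ and refinements $C_k$ of $B_k$, for $e\le k<l$, such that
$$F_l(\sigma\cup S_e\cup\dots\cup S_{l-1},e)=1\quad\text{for all choices }S_k\in[C_k].\tag{3}$$
This question is $\Sigma^0_1$ in $\mathbf B\oplus X$, so $X'$ answers it. If the answer is yes, make these finitely many refinements and update the index.

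If the answer is no, consider the finite sequences of refinements $(C_e,\dots,C_{l-1})$ satisfying (3) with $0$ in place of $1$. They form a tree, since halting computations persist and each $[C_k]$ is nonempty. The tree is computably bounded and $(\mathbf B\oplus X)$-computable. It is infinite by Lemma 4 and the negative answer. Replace $(B_k)_{k\ge e}$ by the path given by (F2), which also supplies the new index.

Box $k$ is final once the finitely many tasks with $e\le k$ are done. Hence the final sequence is $X'$-computable. If $S$ obeys it, then $e\in(S\oplus X)'$ exactly when the answer at task $(e,S\cap[0,b_e))$ was yes. Thus $(S\oplus X)'\le_T S\oplus X'$. The reverse reduction always holds. ∎

**Lemma 6.** There is a computable process of successive refinements, starting from the initial boxes, such that $\emptyset'\not\le_{tt}S$ for every $S$ obeying the final boxes.

*Proof.* We enumerate a set $C$, dovetailing the tasks. Task $(e,\sigma)$ waits for $\varphi_e(\langle e,\sigma\rangle)$ to converge and reads the output as a truth table. It chooses $l>e$ such that all queries lie below $b_l$. By finite search, it refines the current boxes in blocks $e,\dots,l-1$ as in Lemma 4 for this table. It puts $\langle e,\sigma\rangle$ into $C$ exactly when the resulting constant value for $\sigma$ is $0$.

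Suppose that $S$ obeys the final boxes and $\varphi_e$ is total. For $\sigma=S\cap[0,b_e)$, the table $\varphi_e(\langle e,\sigma\rangle)$ evaluated on $S$ disagrees with $C(\langle e,\sigma\rangle)$. So $C\not\le_{tt}S$. Since $C$ is c.e., $\emptyset'\not\le_{tt}S$. ∎

## 3. Proof of Theorem 1

Say that $E$ has *$Y$-selection* if for every total $h\le_T Y$ there is a total computable $g$ with $\varphi_{g(x)}\mathrel E\varphi_{h(x)}$ for all $x$.

**Proposition 7.** Let $Y\le_T\emptyset^{(q-1)}$. Suppose that

- $E$ is $\Sigma^0_q$ as a relation on indices;
- $\{e:\varphi_e\mathrel E\theta\}$ is $\Sigma^0_q$-complete for some p.c. function $\theta$;
- $E$ has $Y$-selection.

Then every $Y$-computable sequence of boxes $(H_k,A_k)$ is obeyed by $\mathrm{MIN}^E_\psi$ for some Gödel numbering $\psi$.

*Proof.* Put $Z=\emptyset^{(q-1)}$, $p_k=\max H_k$ and $J_k=H_k\setminus\{p_k\}$. By completeness, there is a computable $j$ with
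$$\varphi_{j(i,x)}\mathrel E\theta\iff x\in W_i^Z.$$
Define a $Y$-computable function
$$h(i,x)=\begin{cases}k&\text{if }x=p_k,\\ j(i,x)&\text{if }x\in J_k\text{ for some }k,\\ \text{a fixed index of }\theta&\text{otherwise.}\end{cases}$$
Let $g$ be given by selection. Put $\psi^i_{\lambda_k}=\varphi_k$, and $\psi^i_x=\varphi_{g(i,x)}$ for all other $x$.

Each $\psi^i$ is a Gödel numbering. All its minimal indices in $I_k$ belong to $H_k$. Indeed, $\lambda_k$ is equivalent to $p_k$, and the other indices outside $H_k$ are equivalent to index $0$.

Given $i$, we enumerate a set $D$ with oracle $Z$, dovetailing the blocks. In block $k$ we keep a set $L$, initially $H_k$. To *trim* is to move elements of $L\setminus\{p_k\}$ from $L$ into $D$, one at a time, until $|L|\in A_k$ or no such element remains.

First trim. Then enumerate all pairs $y<x$ with $x\in H_k$ and $\psi^i_y\mathrel E\psi^i_x$, and treat each as follows.

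1. If $x,y\in J_k$ and neither is yet in $D$, put $x$ into $D$ and stop work on this block forever.
2. Otherwise, if $x\in L$, remove $x$ from $L$, call it *lost*, and trim.

By the recursion theorem, fix $i$ with $D=W_i^Z$, and write $\psi=\psi^i$. For $x\in J_k$ we now have $\psi_x\mathrel E\theta$ if and only if $x\in D$.

Rule 1 is never applied, since it would leave two equivalent members of $J_k$ with exactly one of them in $D$. Hence the members of $J_k\setminus D$ are pairwise inequivalent, and no lost index enters $D$.

Consider a lost $x\ne p_k$. Each smaller index in $I_k$ is equivalent to index $0$ or belongs to $J_k\setminus D$, so it is not equivalent to $x$. Therefore $x$ is equivalent to an index below $b_k$. Distinct such $x$ require distinct indices. Including $p_k$, at most $b_k+1$ indices are lost.

After the first trim, $|L|=\max A_k$. Each loss, with its subsequent trim, moves $|L|$ to the next smaller member of $A_k$. Such a member exists because $|A_k|\ge b_k+2$. So the final $L$ has size in $A_k$.

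Every index removed from $L$ is nonminimal, and every nonminimal member of $H_k$ is eventually removed. Hence the final $L$ equals $\mathrm{MIN}^E_\psi\cap I_k$. ∎

The following selection properties are of the kind underlying the generalized fixed point theorems of Arslanov and of Jockusch, Lerman, Soare and Solovay [JLSS]. We include proofs.

**Lemma 8.** Each relation in the table has $\emptyset^{(d)}$-selection.

*Proof.* For either version of $=^*$, write $h(x)=\lim_y h_y(x)$ by the limit lemma, and put $\varphi_{g(x)}(y)\simeq\varphi_{h_y(x)}(y)$.

For the other relations, first let $Z$ be arbitrary and $h\le_T Z''$. The graph of $h$ is $\Sigma^0_3$ in $Z$, so there is a computable $a$ with
$$h(x)=v\iff\exists y\ (W^Z_{a(x,v,y)}\text{ is infinite}).$$
Given $x$, list the number $\langle v,y\rangle$ each time a new element enters $W^Z_{a(x,v,y)}$. This produces a $Z$-computable sequence $u_s=\langle v_s,y_s\rangle$. Some number occurs infinitely often, and every such number has first coordinate $h(x)$.

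Let $n_s$ count the $t<s$ such that $u_t=u_s$ and no smaller number is listed between $t$ and $s$. Define a uniformly $Z$-c.e. set
$$U_x=\{s:\exists t>s\ (u_t<u_s)\ \text{ or }\ n_s\in W^Z_{v_s}\}.$$
Let $u$ be the least number listed infinitely often. Let $\rho(0)<\rho(1)<\cdots$ be its occurrences after all occurrences of smaller numbers. Then $\rho$ is $Z$-computable, and
$$\rho(n)\in U_x\iff n\in W^Z_{h(x)}.$$
Moreover, all but finitely many numbers outside the range of $\rho$ belong to $U_x$. It follows that
$$U_x\oplus Z\equiv_T W^Z_{h(x)}\oplus Z.$$
For $Z=\emptyset$, it also follows that $U_x$ and $W_{h(x)}$ are many-one equivalent or both computable. This handles $\equiv_m$.

Finally, take $Z=\emptyset^{(n)}$ and $h\le_T\emptyset^{(n+2)}$. The sets $W_e^{(n)}$ are uniformly $Z$-c.e. and compute $Z$. The construction therefore gives uniformly $Z$-c.e. sets $U_x$ with $U_x\oplus Z\equiv_T W_{h(x)}^{(n)}$. Applying (F3) $n$ times gives a computable $g$ with $W_{g(x)}^{(n)}\equiv_T U_x\oplus Z$. ∎

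*Proof of Theorem 1.* Each relation in the table is $\Sigma^0_q$ [T, §1.3]. By (F4), each has a $\Sigma^0_q$-complete class. For the first two rows take the class of the total zero function, and for the third take the class of a function with domain $\emptyset'$.

Since $d\le q-1$, Lemma 8 shows that Proposition 7 applies with $Y=\emptyset^{(d)}$. The boxes of Lemma 5 are computable in $X'\le_T Y$. Hence some $M_\psi$ obeys them, and $(M_\psi\oplus X)'\equiv_T M_\psi\oplus X'$. ∎

## 4. Proof of Theorem 2

Run the process of Lemma 6. Its final boxes are $\emptyset'$-computable. In each block, every new window lies entirely below the earlier ones. We make $M_\psi$ obey the final boxes.

By (F4), choose a computable $j$ such that $W_{j(i,x)}$ is finite exactly when $x\in W_i^{\emptyset'}$. Let $\eta_{i,x}$ be the zero function restricted to the c.e. set
$$\omega\setminus\{\langle x,t\rangle:t\ge|W_{j(i,x)}|\}.$$
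If $x\notin W_i^{\emptyset'}$, this function is total. Otherwise its *first gap*, the least number outside its domain, has the form $\langle x,t\rangle$.

**The numbering.** Let $\psi^i_0$ be the empty function, $\psi^i_1$ the total zero function, and $\psi^i_{\lambda_k}=\varphi_k$. For any other $x\in I_k$, wait until $x$ belongs to a window. If $x$ is the largest member of that window, put $\psi^i_x=\varphi_k$. Otherwise put $\psi^i_x=\eta_{i,x}$. If the wait never ends, $\psi^i_x$ is empty.

Each $\psi^i$ is a Gödel numbering, and $M_{\psi^i}$ is c.e. in $\emptyset'$ uniformly in $i$.

**Adjusting the count.** Given $i$, we enumerate a set $D$ with oracle $\emptyset'$, dovetailing the blocks. In block $k$, let $(H,A)$ be the final box, let $p=\max H$, and let $J$ be its window minus $p$. Declare $p$ *doubtful*. Start a counter at $t=0$ and repeat the following.

- If $t\notin A$, put a new $x\in J$ into $D$ and search for the first gap of $\eta_{i,x}$. Check whether it is also the first gap of some $\psi^i_y$ with $y<b_k$. If so, declare $x$ doubtful. If not, increase $t$ by one.
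- If $t\in A$, wait for a doubtful index not yet counted to appear in $M_{\psi^i}$. Then count it, increasing $t$ by one.

By the recursion theorem, fix $i$ with $D=W_i^{\emptyset'}$, and write $\psi=\psi^i$. Every search for a first gap now succeeds.

**Verification.** Distinct members of $D$ have distinct first gaps. So at most $b_k+1$ indices in the block are doubtful, and the counter leaves a member of $A$ at most $b_k+1$ times. It moves in unit steps and $|A|\ge b_k+2$, so it never exceeds $\max A\le m$. Hence at most $m+b_k<|J|$ elements of $J$ are used. The procedure eventually waits forever with $t\in A$.

An index in $I_k\setminus(D\cup\{p\})$ either computes $\psi_0$ or $\psi_1$, or computes $\varphi_k$ and exceeds $p$. It is therefore nonminimal.

A nondoubtful $x\in D\cap I_k$ has a domain different from that of every index below $b_k$. Each smaller index in $I_k$ computes $\psi_0$ or $\psi_1$, or belongs to $D$ and has a different first gap. So $x$ is minimal, for functions as well as for domains.

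Finally, the doubtful indices that get counted are exactly the minimal ones. Thus $M_\psi\cap I_k\subseteq H$ and $|M_\psi\cap I_k|=t\in A$. Lemma 6 gives $\emptyset'\not\le_{tt}M_\psi$. ∎

## 5. Proof of Theorem 3

The table of a weak truth-table reduction is known only in the limit. We therefore need blocks that tolerate any finite number of changes of coloring. To achieve this, every program in block $k$ will compute a restriction of $\varphi_k$.

### 5.1 Plans

We define new blocks $I_k=[b_k,b_{k+1})$, starting with $b_0=0$. Given $b=b_k$, put $c=2^{2^b}$. Choose the least $L\ge1$ such that the numbers
$$N=(b+1)(2L+2)+3,\qquad m=b+Nc^{2b+2},\qquad g=m+b+3$$
satisfy $2^L\ge g$. Such an $L$ exists because $g$ is linear in $L$. Let $|I_k|=R(m+g,m,c^2)+2$, and write $z=\min I_k$ and $\lambda_k=\max I_k$.

A *plan* is a triple $(P,G,A)$, where $P$ and $G$ are disjoint subsets of $I_k\setminus\{z,\lambda_k\}$ and
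$$|P|\le m,\qquad |G|=g,\qquad 0\in A\subseteq[0,m],\qquad |A|=N.$$
It is *good* for a coloring $\chi$ of the subsets of $I_k$ if $\chi(T\cup S)=\chi(T)$ whenever
$$T\subseteq P\cup\{z\},\quad |P\setminus T|\le b,\qquad S\subseteq G,\quad |S|\in A.$$

**Lemma 9.** Every coloring $\chi$ with $c$ colors has a good plan.

*Proof.* By (F1), choose $H\subseteq I_k\setminus\{z,\lambda_k\}$ of size $m+g$ such that, for $U\subseteq H$ with $|U|\le m$, the pair $(\chi(U),\chi(U\cup\{z\}))$ depends only on $|U|$. Call this pair $\gamma(|U|)$.

Color each $a\in[b,m]$ by $(\gamma(a),\gamma(a-1),\dots,\gamma(a-b))$. There are at most $c^{2b+2}$ colors, so some $a_0<\dots<a_{N-1}$ have the same color. Choose disjoint $P,G\subseteq H$ of sizes $a_0$ and $g$, and put $A=\{a_i-a_0:i<N\}$.

For $T,S$ as in the definition, $|T\cap P|=a_0-j$ and $|(T\cap P)\cup S|=a_i-j$ for some $i<N$ and $j\le b$. Since $\gamma(a_0-j)=\gamma(a_i-j)$, the plan is good. ∎

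### 5.2 The construction in one block

For $M=\mathrm{fMIN}$, let $V_x$ and $f$ denote the graphs of $\psi_x$ and $\varphi_k$. For $M=\mathrm{MIN}$, let them denote the domains. In either case, enumerating $V_x\subseteq f$ defines $\psi_x$ as a restriction of $\varphi_k$.

Enumerate at most one element of $f$ per stage. Write $f_s$ for the part enumerated by stage $s$, and $f[t]$ for the set of the first $t$ elements enumerated.

Call $x$ *apparently minimal* at stage $s$ if $V_{x,s}\ne V_{y,s}$ for all $y<x$. If $V_x$ is finite, apparent minimality converges to true minimality.

Call $s$ *expansionary* if
$$\max_{y<b}\ \max\{n\le s:f_s\cap[0,n)=V_{y,s}\cap[0,n)\}$$
exceeds all its earlier values. For $b=0$, no stage is expansionary. There are infinitely many expansionary stages exactly when $f=V_y$ for some $y<b$.

**Lemma 10.** There is an effective procedure that receives a plan at each stage, observes the sets $V_y$ for $y<b$, enumerates sets $V_x\subseteq f$ for $x\in I_k$, and outputs *reports* $T_s\subseteq I_k$. It has these properties:

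1. $V_{\lambda_k}=f$.
2. If the plans stabilize on a plan good for $\chi$, then $T=\lim_sT_s$ exists and $\chi(M_\psi\cap I_k)=\chi(T)$.

*Proof.* The index $\lambda_k$ always copies $f$. The other indices are handled as follows.

**Waiting.** At the start, and whenever the plan changes, abandon the current activity and put $t=|f_s|$. All current values in the block are subsets of $f[t]$. Leave them unchanged until $|f_s|\ge t+m+1+2L$. While waiting, report all apparently minimal indices in $I_k$.

**Installing the plan $(P,G,A)$.** When the wait ends, do the following.

- Give every index outside $P\cup G\cup\{\lambda_k\}$ the value $f[t]$.
- Give the members of $P$ the distinct values $f[t+1],\dots,f[t+|P|]$.
- Let $p=\max G$ copy $f$ from now on.
- From now on, report the apparently minimal members of $P\cup\{z\}$.

Then begin an epoch with base $u=t+m+1$.

**An epoch with base $u$.** At its start, $|f_s|\ge u+2L$. Give every member of $G\setminus\{p\}$ the value $f[u]$. Let
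$$\mathcal A=\{U:f[u]\subseteq U\subseteq f[u+2L],\ |U|=u+L\}.$$
This is an antichain with $\binom{2L}{L}\ge g$ members. To *split* is to choose an index in $G\setminus\{p,\min G\}$ whose value is still $f[u]$, and extend its value to an unused member of $\mathcal A$.

The *count* is the number of apparently minimal members of $G$, except that $p$ is always counted once $|f_s|\ge u+4L$. At each stage, split until the count belongs to $A$.

The epoch ends once $|f_s|\ge u+4L$ and an expansionary stage has occurred during the epoch. At the next stage, begin an epoch with base $u+2L$.

Every assignment above enlarges the previous value, so this describes an enumeration.

**Splitting always succeeds.** During an epoch, the values outside $G\cup\{\lambda_k\}$ have size less than $u$. Those in $G\setminus\{p\}$ have size $u$ or $u+L$, and that of $p$ has size at least $u+2L$. The only indices that can be counted are therefore $\min G$, the split indices and $p$. Their values are distinct, and one of them can be uncounted only if its value equals some $V_{y,s}$ with $y<b$. In particular, a split raises the count by zero or one.

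To bound the other increases, put
$$\mathcal Z=\{f[u]\}\cup\mathcal A\cup\{f[v]:u+2L\le v<u+4L\}.$$
Suppose that one of these indices was uncounted and becomes counted. Its previous value $U$ belongs to $\mathcal Z$, and one of the $b+1$ increasing sequences $f_s$ and $V_{y,s}$ ($y<b$) has just left $U$. A chain in $\mathcal Z$ has at most $2L+2$ members. Hence an epoch has at most $(b+1)(2L+2)=N-3$ such unit increases.

Write $A=\{\alpha_0<\dots<\alpha_{N-1}\}$. The count starts at most $2\le\alpha_2$, and splitting never takes it past a member of $A$. After $j$ other unit increases, it is therefore at most $\alpha_{j+2}$. So it never exceeds $\max A\le m$.

At most $b$ split indices are uncounted at any time, so at most $m+b$ indices are split. Since $m+b+1$ are available, splitting always reaches a count in $A$.

**The outcome.** Suppose that the plans stabilize. If the final wait never ends, then $f$ is finite. All sets in the block are finite, so the reports converge to $M_\psi\cap I_k$, and we are done.

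Otherwise the final plan is installed, and the reports converge to $T=M_\psi\cap(P\cup\{z\})$. Each member of $P$ has a value occurring nowhere else in the block, so $|P\setminus T|\le b$. Every index outside $P\cup G\cup\{z\}$ duplicates the smaller index $z$ or $p$. Thus
$$M_\psi\cap I_k=T\cup S,\qquad\text{where }S=M_\psi\cap G.$$
By goodness, it suffices to prove $|S|\in A$. There are three cases.

- *There are infinitely many epochs.* Then $V_x=f$ for all $x\in G$, and $f=V_y$ for some $y<b$. Hence $|S|=0\in A$.
- *There is a last epoch, with base $u$, and $|f|<u+4L$.* All sets in the block are finite, so the count converges to $|S|$.
- *There is a last epoch, with base $u$, and $|f|\ge u+4L$.* This epoch has no expansionary stage, so $f\ne V_y$ for all $y<b$. Hence $p$ is minimal and is correctly counted. The other members of $G$ have finite values, so again the count converges to $|S|$.

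In the last two cases $|S|\in A$, because the count belongs to $A$ at the end of every stage of the epoch. ∎

### 5.3 Diagonalization

List all pairs $(\Phi_e,\beta_e)$ consisting of a Turing functional and a p.c. function, the latter intended as a strict bound on queries. Using $\emptyset'$, compute $0=k_0<k_1<\cdots$ such that $b_{k_{e+1}}$ exceeds every defined value
$$\beta_e(\langle e,\sigma\rangle),\qquad\sigma\subseteq[0,b_{k_e}).$$
For $S\subseteq[0,b_{k_{e+1}})$, put $F_e(S)=1$ if
$$\Phi_e^S\bigl(\langle e,S\cap[0,b_{k_e})\rangle\bigr)\!\downarrow\,=0,$$
and put $F_e(S)=0$ otherwise.

The map sending $k\in[k_e,k_{e+1})$ to the finite object $(k_{e+1},F_e)$ is $\emptyset'$-computable. Choose a computable approximation $(l_{k,s},F_{k,s})$ to it. We may assume that $l_{k,s}>k$ and that $F_{k,s}$ is always a $\{0,1\}$-valued function on the subsets of $[0,b_{l_{k,s}})$.

At stage $s$, run the procedures of Lemma 10 for blocks $k=0,\dots,s$ in this order. Write $T_{k,s}$ for their reports, taking a report to be empty before its procedure starts. Color each $S\subseteq I_k$ by the function
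$$\chi_{k,s}(S):\quad\tau\longmapsto F_{k,s}\Bigl(\tau\cup S\cup\bigcup_{k<j<l_{k,s}}T_{j,s-1}\Bigr),\qquad\tau\subseteq[0,b_k).$$
There are at most $2^{2^{b_k}}$ colors. Give block $k$ the first plan, in a fixed ordering, that is good for $\chi_{k,s}$. One exists by Lemma 9.

The construction is computable and $\psi_{\lambda_k}=\varphi_k$, so $\psi$ is a Gödel numbering.

Fix $e$ and argue by downward induction on $k\in[k_e,k_{e+1})$. Once $(l_{k,s},F_{k,s})$ and the reports of the higher blocks in this interval have stabilized, $\chi_{k,s}$ is a fixed coloring $\chi_k$. The plan then stabilizes too. By Lemma 10, $T_k=\lim_sT_{k,s}$ exists and
$$\chi_k(M_\psi\cap I_k)=\chi_k(T_k).$$
These equalities let us replace $M_\psi\cap I_k$ by $T_k$, from the highest block downward, without changing the value of $F_e$. For $\sigma=M_\psi\cap[0,b_{k_e})$ we obtain
$$F_e\bigl(M_\psi\cap[0,b_{k_{e+1}})\bigr)=F_e\Bigl(\sigma\cup\bigcup_{k_e\le k<k_{e+1}}T_k\Bigr).\tag{4}$$

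By the limit lemma, $(T_k)$ is $\emptyset'$-computable. Hence
$$C=\Bigl\{\langle e,\sigma\rangle:\sigma\subseteq[0,b_{k_e})\text{ and }F_e\Bigl(\sigma\cup\bigcup_{k_e\le k<k_{e+1}}T_k\Bigr)=1\Bigr\}$$
is $\Delta^0_2$.

Suppose that $(\Phi_e,\beta_e)$ is a weak truth-table reduction of $C$ to $M_\psi$. Put $x=\langle e,M_\psi\cap[0,b_{k_e})\rangle$. The computation $\Phi_e^{M_\psi}(x)$ queries only numbers below $b_{k_{e+1}}$. By (4),
$$x\in C\iff\Phi_e^{M_\psi}(x)=0,$$
a contradiction. Thus $C\not\le_{wtt}M_\psi$. Since $C\le_m\emptyset''$, also $\emptyset''\not\le_{wtt}M_\psi$. ∎
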